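\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bs}{\beta_{\mathrm{sep}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{The Separating Noether Number of Generalized Dihedral\\
and Generalized Dicyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$
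and $n_r>2$, and let $G$ be a generalized dihedral or generalized dicyclic group
over $A$. We give a closed formula for the separating Noether number $\bs(G)$.
If $r=2$, then
\[
\bs(G)=n_1+n_2,
\]
and if $r\ge3$, then
\[
\bs(G)=\bs(A)
\]
outside two explicit families, for which the value is also found. The ordinary
Noether number of these groups is unknown in general. The proof reduces orbit
separation to the search for a short vector of a relation lattice outside two
given sublattices. We estimate this vector in terms of the invariant factors,
without using the Davenport constant. The same estimates determine the
separating Noether number over $\R$ of every finite abelian group with at most
two odd invariant factors, and in particular of every abelian $2$-group.
\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional complex representation of a finite group $G$.
By a theorem of Noether \cite{Noether}, the algebra $\C[V]^G$ of polynomial
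invariants has a generating set in degrees at most $|G|$. The best degree bound
valid for all $V$ is the \emph{Noether number} $\beta(G)$. For an abelian group
$A$ it is the Davenport constant $\mathsf D(A)$ \cite{Schmid}, whose value is
known only for special classes of groups.

To distinguish orbits one needs less than a generating set \cite{DK}. The
\emph{separating Noether number} $\bs(G)$ of Kohls and Kraft \cite{KK} is the
least $d$ such that, in every $V$, any two distinct orbits are distinguished by
an invariant of degree at most $d$. Thus $\bs(G)\le\beta(G)$. Using real
representations instead, one obtains the number $\bs^{\R}(G)$.

Over $\C$ the abelian case is now complete. Domokos \cite{Dom17} translated it
into a problem on lattices of relations among characters. After work of
Schefler \cite{Sch} and of Schefler, Zhao and Zhong \cite{SZZ}, Huang
\cite{Huang} obtained a formula for all finite abelian groups, which we recall
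in Lemma~\ref{lem:known}. Much less is known for non-abelian groups. Cziszter
\cite{Cz} treated those of order three times a prime. Domokos and Schefler
\cite{DS1,DS2} treated the groups with a cyclic subgroup of index two, the
products of a dihedral group with $C_2$, and the groups of order less than $32$.
In the introduction of \cite{DS1} they ask how far $\bs$ and $\beta$ differ for
non-abelian groups. They also suggest that $\bs$ might be computable for groups
whose Noether number is not.

A natural test case is the following. Let $A$ be a finite abelian group with
invariant factors $1<n_1\mid\cdots\mid n_r$, let $z\in A$ satisfy $z^2=1$, and
put
\[
G(A,z)=\langle\, A,\tau \mid \tau^2=z,\ \ \tau a\tau^{-1}=a^{-1}\ (a\in A)\,\rangle .
\]
This group is \emph{generalized dihedral} if $z=1$ and \emph{generalized
dicyclic} if $z\ne1$. It is non-abelian exactly when $n_r>2$. Cziszter and
Domokos \cite[Section~5]{CD} proved that
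\begin{equation}\label{eq:CD}
\beta(G(A,1))=\mathsf D(A)+1,
\end{equation}
so computing these Noether numbers is as hard as computing all Davenport
constants.

\begin{problem}\label{prob}
Determine $\bs(G(A,z))$ for all $A$ and $z$.
\end{problem}

The non-abelian cases settled in \cite{DS1,DS2} are those with $r=1$, those with
$z=1$ and $A\cong C_2\oplus C_n$, and four further groups, of orders $16$, $16$,
$18$ and $24$. To our knowledge, no non-abelian case with $r\ge3$ was known. Our
main theorem solves Problem~\ref{prob}. We put $s=\fl{(r+1)/2}$ and write $p$
for the least prime divisor of $n_1$. We also need the condition
\begin{equation}\label{star}
z\text{ lies in a cyclic subgroup of $A$ of order }n_r, \tag{$*$}
\end{equation}
which always holds if $z=1$.

\begin{theorem}\label{thm:main}
Let $G=G(A,z)$, where $A$ has invariant factors $1<n_1\mid\cdots\mid n_r$ and
$n_r>2$.
\begin{enumerate}[label=\rm(\arabic*)]
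\item If $r=1$, then $\bs(G)=n_1+1$ for $z=1$, and $\bs(G)=n_1+2$ for $z\ne1$.
\item If $r=2$, then $\bs(G)=n_1+n_2$.
\item If $r\ge3$, then $\bs(G)=\bs(A)$, except in the following two cases.
\begin{enumerate}[label=\rm(\alph*)]
\item The numbers $n_1=\cdots=n_{r-1}$ are even, and \eqref{star} holds or
$n_r=4$. Then
\[
\bs(G)=\bs(A)+1 .
\]
\item The rank $r$ is even, $n_1$ is odd, the numbers $n_2=\cdots=n_{r-1}$ are
even and less than $pn_1$, and \eqref{star} holds. Then
\[
\bs(G)=n_1+n_{s+1}+\cdots+n_r .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) is due to Domokos and Schefler \cite{DS1}, and is included because our
proof covers it. As an example of (3), the Hamiltonian group $Q_8\times C_2^k$
has separating Noether number $k+5$ for $k\ge2$. The theorem also decides when
$\bs$ and $\beta$ agree in the generalized dihedral case. Write
$\mathsf D^*(A)=1+\sum_i(n_i-1)$.

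\begin{corollary}\label{cor:compare}
Let $G=G(A,1)$ with $n_r>2$. Then $\bs(G)=\beta(G)$ if and only if either
$r\le2$, or $n_{r-1}=2$ and $\mathsf D(A)=\mathsf D^*(A)$.
\end{corollary}

A second open problem, raised by Domokos \cite{Dom25}, is to find exact degree
bounds for real representations of abelian groups. The number $\bs^{\R}$ was
computed for groups of prime order in \cite[Proposition~3.13]{BGHR} and for
$C_3\oplus C_3$ in \cite{Dom25}. Put $n_0=1$, and call $j\in\{0,\dots,r\}$
\emph{admissible} if $j=r$ or $2n_j\mid n_{j+1}$. Define
\[
R_j=n_j+\frac12\sum_{i>j}n_i,\qquad
R(A)=\max\{R_j\mid j\text{ admissible}\}.
\]

\begin{theorem}\label{thm:real}
Every non-trivial finite abelian group $A$ satisfies
\[
R(A)\le\bs^{\R}(A)\le\max\Bigl\{R(A),\ \frac{n_1+\cdots+n_r}{2}\Bigr\}.
\]
In particular, $\bs^{\R}(A)=R(A)$ if at most two of $n_1,\dots,n_r$ are odd, or
if $n_r\ge n_1+\cdots+n_{r-1}$.
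\end{theorem}

\begin{remark}
{\rm This covers all abelian $2$-groups and all groups of rank at most two. We
do not obtain a formula over $\R$ for all abelian groups. The equality
$\bs^{\R}(A)=R(A)$ fails for $C_3^3$, where the two sides are $4$ and $3$.}
\end{remark}

To separate two $G$-orbits, one has to distinguish a point from two $A$-orbits
at once. This leads to the shortest vector of a relation lattice that avoids two
proper sublattices, a restricted minimum in the sense of Henk and Thiel
\cite{HT}. We bound it by rounding along a triangular basis, and we control the
diagonal of that basis by the inequalities behind the diameter theorems of
Klopsch and Lev \cite{KL03,KL09}. Sublattices of odd index need a sharper
estimate. There we work modulo an invariant factor, as in \cite{SZZ}, and bound
the quotient part by a diameter rather than by a Davenport constant, a technique
of Huang \cite{Huang}. The remainders are handled by a Plotkin-type average.

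Section~\ref{sec:pre} fixes notation and proves the basic facts on relation
lattices. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We write $[a,b]$ for the set of integers between $a$ and $b$. The letter $X$
denotes an additive finite abelian group with invariant factors
$1<n_1\mid\cdots\mid n_r$. In the applications it is the character group
$\Hom(A,\C^\times)\cong A$. The symbols $n_0$, $s$, $p$, $R_j$ and $R(X)$ are
defined as in the introduction, and
\[
N=n_1+\cdots+n_r,\qquad X'=C_{n_1}\oplus\cdots\oplus C_{n_{r-1}},\qquad
B=B(X)=\bs(X).
\]
For the trivial group, $r=0$ and $R(X)=1$. We use the following two results.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item {\rm(\cite[Theorem~B]{KK})} If $H$ is a subgroup of a finite group $G$,
then $\bs(H)\le\bs(G)$.
\item {\rm(\cite[Theorem~1.3]{Huang})} We have $B=n_s+n_{s+1}+\cdots+n_r$ if
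$r=2s-1$, and $B=n_s/p+n_{s+1}+\cdots+n_r$ if $r=2s$.
\end{enumerate}
\end{lemma}

When comparing groups we pad their lists of invariant factors with leading ones.
Suppose that $Y$ has the list $m_1\mid\cdots\mid m_t$ and that a subgroup or
quotient of $Y$ has the list $m_1'\mid\cdots\mid m_t'$. Then $m_i'\mid m_i$. For
a quotient by a cyclic subgroup, also $m_{i-1}\mid m_i'$. These standard facts
follow by comparing the $q$-ranks of the multiples $q^eY$ for each prime $q$.

The \emph{relation lattice} of a tuple $\g=(g_1,\dots,g_k)\in X^k$ is
\[
\Lambda=\Lambda(\g)=\Bigl\{u\in\Z^k \Bigm| \sum_i u_ig_i=0\Bigr\}.
\]
The \emph{length} of $u\in\Z^k$ is $|u|=\sum_i|u_i|$, and $e_1,\dots,e_k$ are
the unit vectors. A \emph{prime form} is a surjective homomorphism
$\theta\colon\Lambda\to\Z/q\Z$ with $q$ prime. For prime forms put
\[
\lambda(\theta)=\min\{|u| \mid \theta(u)\ne0\},\qquad
\lambda(\theta_1,\theta_2)=\min\{|u| \mid \theta_1(u)\ne0,\ \theta_2(u)\ne0\}.
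\]
Every proper subgroup of $\Lambda$ lies in the kernel of a prime form. Hence a
bound for all $\lambda(\theta_1,\theta_2)$ yields a short relation outside any
two proper subgroups. Let $\rho(X)$ be the supremum of $\lambda(\theta)$ over
all tuples in $X$ and all prime forms. It is the least $d$ such that every
relation lattice is generated by its vectors of length at most $d$.

The \emph{indices} of $\g$ are the numbers
$c_i=[\langle g_1,\dots,g_i\rangle:\langle g_1,\dots,g_{i-1}\rangle]$. Each of
them divides the exponent of $X$. The lattice $\Lambda$ has a \emph{triangular
basis} $b_1,\dots,b_k$, in which $b_i$ has $i$-th coordinate $c_i$ and all later
coordinates zero. Given a vector in $\Z^k$, we may add multiples of
$b_k,\dots,b_1$, in this order, to achieve $|u_i|\le\fl{c_i/2}$ for all $i$. We
call this \emph{rounding}.

The next lemma is a version for indices of the upper bounds for the directed and
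undirected diameter in \cite{KL09,KL03}. We include a proof.

\begin{lemma}\label{lem:index}
Let $c_1,\dots,c_k$ be the indices of a tuple in a group $Y$ with invariant
factors $m_1\mid\cdots\mid m_t$. If $f(c)=c-1$ or $f(c)=\fl{c/2}$, then
$\sum_i f(c_i)\le\sum_i f(m_i)$.
\end{lemma}

\begin{proof}
Let $m_i'$ be the invariant factors of $Y/\langle g_1\rangle$. By induction on
$k$, it suffices to show that $\sum_i(f(m_i)-f(m_i'))\ge f(c_1)$. Put
$w_i=m_i/m_i'$ and $P_i=w_1\cdots w_i$, so that $P_0=1$ and $P_t=c_1$. Since
$m_{i-1}\mid m_i'$, induction on $i$ gives $P_{i-1}\mid m_i'$. The difference
$f(mw)-f(m)$ equals $m(w-1)$ or $\ce{m(w-1)/2}$, so it is nondecreasing in $m$.
Therefore $f(m_i)-f(m_i')\ge f(P_i)-f(P_{i-1})$. Now sum over $i$.
\end{proof}

A small change in the rounding procedure keeps two forms nonzero.

\begin{lemma}\label{lem:two}
Let $\theta_1,\theta_2$ be prime forms on $\Lambda(\g)$, and let $i_\nu$ be the
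least index with $\theta_\nu(b_{i_\nu})\neq0$. Then
\begin{equation}\label{eq:two}
\lambda(\theta_1,\theta_2)\le\sum_i\fl{c_i/2}+\ce{c_{i_1}/2}+\ce{c_{i_2}/2}.
\end{equation}
If the group generated by $\g$ is isomorphic to $C_{m_1}\oplus C_{m_2}$ with
$1\le m_1\mid m_2$, then
$\lambda(\theta_1,\theta_2)\le m_1+m_2$. For $r\ge1$ this is at most
$n_{r-1}+n_r$.
\end{lemma}

\begin{proof}
Assume $i_1\le i_2$. Start from $b_{i_2}$ and round the coordinates
$i_2-1,\dots,1$. None of these steps changes $\theta_2$. If $i_1<i_2$, modify
the step at $i_1$ as follows. Two consecutive multiples of $b_{i_1}$ give
$|u_{i_1}|\le c_{i_1}$, and we choose one of them that makes $\theta_1$ nonzero.
The steps below $i_1$ do not change $\theta_1$.

Both forms are nonzero on the resulting vector $u$. It satisfies $|u_i|\le c_i$
for $i\in\{i_1,i_2\}$ and $|u_i|\le\fl{c_i/2}$ otherwise. This gives
\eqref{eq:two}. It also gives $|u|\le2+\sum_i(c_i-1)$, and the second assertion
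follows from Lemma~\ref{lem:index}.
\end{proof}

Suppose now that $\g$ generates $X$, and let $\theta$ be a prime form modulo
$q$. The group $\widetilde X=\Z^k/\ker\theta$ has the subgroup
$Z=\Lambda/\ker\theta$ of order $q$, and $\widetilde X/Z\cong X$. So its
invariant factors are
\[
n_0,\ \dots,\ n_{j-1},\ qn_j,\ n_{j+1},\ \dots,\ n_r
\]
for a unique $j\in[0,r]$, which we call the \emph{level} of $\theta$. Note that
$j=r$ or $qn_j\mid n_{j+1}$. Part (b) below refines the Helly-type bound $r+1$
used in \cite{Dom17}.

\begin{lemma}\label{lem:level}
Let $\g$ generate $X$, and let $\theta$ have level $j$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item For $l\in[0,r]$, the form $\theta$ is nonzero on $\Lambda\cap n_l\Z^k$ if
and only if $l\le j$.
\item There is a set $I$ of $r-j+1$ coordinates such that $\theta$ is nonzero on
$\Lambda\cap\Z^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
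The condition in (a) says that $Z\subseteq n_l\widetilde X$, or equivalently that
$|n_l\widetilde X|>|n_lX|$. This holds exactly when
$\gcd(n_l,qn_j)=\gcd(n_l,n_j)$, that is, when $l\le j$.

For (b), put $Y=n_j\widetilde X$. Then $Z\subseteq Y$, and $Y/qY$ has dimension
$r-j+1$. Choose $I$ so that the images of the vectors $n_je_i$, $i\in I$, form a
basis of $Y/qY$. These images generate a subgroup of $Y$ of index prime to $q$,
and such a subgroup contains $Z$.
\end{proof}

All our lower bounds for lattices come from one construction.

\begin{lemma}\label{lem:example}
Let $j$ be admissible. Define $h=(h_j,\dots,h_r)$ by $h_j=n_j$ and $h_i=n_i/2$
for $i>j$, and put $L=\bigoplus_i2h_i\Z$. There is a tuple $(g_j,\dots,g_r)$ in
$X$ with relation lattice $L\cup(h+L)$, and it generates $X$ if $j\le1$. The
prime form $\theta$ with kernel $L$ has $\lambda(\theta)=R_j$.
\end{lemma}

\begin{proof}
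Let $f_1,\dots,f_r$ be a basis of $X$ with orders $n_1,\dots,n_r$, and put
$f_0=0$. Take $g_i=f_i$ for $i>j$ and $g_j=f_j-\sum_{i>j}(n_i/2n_j)f_i$. The
relation lattice is spanned by $h$ and the vectors $n_ie_i$ with $i>j$, so it
equals $L\cup(h+L)$. The shortest vectors of $h+L$ are the vectors
$(\pm h_j,\dots,\pm h_r)$, and their length is $R_j$.
\end{proof}

It remains to describe the representations of $G=G(A,z)$. Let
$X=\Hom(A,\C^\times)$, and for $\g\in X^k$ put
$\varepsilon_i=g_i(z)\in\{\pm1\}$. Let $V(\g)$ be the direct sum of the
representations induced from the characters $g_i$. It has coordinates $x_i,y_i$
such that, for $a\in A$,
\[
x_i\circ a=g_i(a)x_i,\qquad y_i\circ a=g_i(a)^{-1}y_i,\qquad
x_i\circ\tau=y_i,\qquad y_i\circ\tau=\varepsilon_ix_i .
\]
Every representation of $G$ is a direct summand of some $V(\g)$, so these spaces
suffice for computing $\bs(G)$. A monomial $M=x^\alpha y^\gamma$ is
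$A$-invariant if and only if $\alpha-\gamma\in\Lambda(\g)$. The $G$-invariants
of each degree are spanned by the polynomials
\[
M+M^\tau,\qquad M^\tau=M\circ\tau=\varepsilon^\gamma y^\alpha x^\gamma,
\]
where $M$ runs over the $A$-invariant monomials of that degree. For
$u\in\Lambda$ we write $M_u=x^{u^+}y^{u^-}$, where $u^+$ and $u^-$ are the
positive and negative parts of $u$. This monomial has degree $|u|$. Finally,
every character of $\Lambda$ has the form $u\mapsto t^u$ with
$t\in(\C^\times)^k$, because $\C^\times$ is divisible.

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:compare} and
Theorem \ref{thm:real}}\label{sec:proofs}

We first estimate $\lambda(\theta)$, then $\lambda(\theta_1,\theta_2)$, and then
return to invariants. For a single form, the prime $2$ and the odd primes behave
differently.

\begin{lemma}\label{lem:one}
Let $\g$ generate $X$, and let $\theta$ be a prime form modulo $q$ of level $j$.
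\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If $q=2$, then $\lambda(\theta)\le R_j\le R(X)$.
\item If $q$ is odd, then
$\lambda(\theta)\le\max\{R(X),\frac12\sum_{i>j}n_i\}$.
\item If $q$ is odd and $j<l\le r$, then
\[
\lambda(\theta)\le(r-j+1)\,\frac{q+1}{4q}\,n_l+\sum_{i>l}(n_i-n_l).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $I$ as in Lemma~\ref{lem:level}(b). Suppose first that $q=2$, so that $j$
is admissible. The image of $\Z^I$ in $\widetilde X$ contains $Z$ and has rank
at most $r-j+1$. Its invariant factors therefore divide
$2n_j,n_{j+1},\dots,n_r$. By rounding and Lemma~\ref{lem:index}, applied in this
group, the nonzero element of $Z$ has a representative of length at most $R_j$.
This proves (a).

Now let $q$ be odd. If $j=r$, then $\theta(n_re_i)\ne0$ for some $i$ by
Lemma~\ref{lem:level}(a), so $\lambda(\theta)\le n_r=R_r$. Assume therefore that
$j<l\le r$, and put $n=n_l$ and $\kappa=(q+1)/4q$. Then $q\mid n$ and
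$\kappa\le1/3$. Write $\|x\|$ for the distance from $x$ to $n\Z$, and let $a$ be
uniformly distributed on the elements of $[0,n-1]$ prime to $q$. We claim that
\begin{equation}\label{eq:mean}
\mathbb E\,\|ax\|\le\kappa n\qquad\text{for every }x\in\Z .
\end{equation}
The mean of $\|\cdot\|/n$ on the subgroup of order $e$ of $\Z/n\Z$ is
$\mu(e)=1/4$ for even $e$, and $\mu(e)=(1-e^{-2})/4$ for odd $e$. If $x$ has
order $e$ modulo $n$, then
\[
\frac{\mathbb E\,\|ax\|}{n}=\frac{q\mu(e)-\mu(e/\gcd(e,q))}{q-1}.
\]
This is at most $1/4$ if $e$ is even or prime to $q$. Otherwise it equals
$(1+q/e^2)/4\le\kappa$. So \eqref{eq:mean} holds.

Fix $u\in\Lambda\cap\Z^I$ with $\theta(u)\ne0$, and let $c_i$, $i\in I$, be the
indices of the tuple $(ng_i)_{i\in I}$ in $nX$. The lattice $\Lambda\cap n\Z^I$
is $n$ times the relation lattice of this tuple, and $\theta$ vanishes on it by
Lemma~\ref{lem:level}(a). Rounding $au$ modulo this lattice gives a relation
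$u'$ with
\[
\theta(u')=a\theta(u)\ne0,\qquad u_i'\equiv au_i\pmod n,\qquad |u_i'|\le nc_i/2 .
\]
If $c_i$ is odd, then $|u_i'|\le n(c_i-1)/2+\|au_i\|$. Define $\phi(c)=c/2$ for
even $c$, and $\phi(c)=(c-1)/2+\kappa$ for odd $c$. Taking expectations gives
$\lambda(\theta)\le n\sum_{i\in I}\phi(c_i)$. Now
\[
\phi(c)-\kappa=(1-2\kappa)\fl{c/2}+\kappa(c-1),
\]
and $nX$ has the invariant factors $n_i/n$ with $i>l$. So both parts of
Lemma~\ref{lem:index}, together with $|I|=r-j+1$, yield
\begin{equation}\label{eq:odd}
\lambda(\theta)\le(l-j+1)\kappa n+n\sum_{i>l}\phi(n_i/n).
\end{equation}

Since $\phi(c)\le\kappa+c-1$, this proves (c). For (b), take $l=j+1$ and note
that $n\phi(n_i/n)\le n_i/2$. If $l$ is admissible, then the right side of
\eqref{eq:odd} is at most $R_l$. Otherwise $n_{l+1}/n$ is odd, and the right
side is at most
\[
2\kappa n-\Bigl(\frac12-\kappa\Bigr)n+\frac12\sum_{i>l}n_i
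\le\frac12\sum_{i\ge l}n_i . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rho}
We have $R(X)\le\rho(X)\le\max\{R(X),N/2\}$.
\end{proposition}

\begin{proof}
The lower bound is Lemma~\ref{lem:example}. For the upper bound we apply
Lemma~\ref{lem:one} to the subgroup $H$ generated by a tuple. It then suffices
to show that $R(H)\le R(X)$.

Let $1=m_0\mid m_1\mid\cdots\mid m_r$ be the padded list of $H$, and let $j$ be
admissible for this list. If $j$ is admissible for $X$, then
$R_j(H)\le R_j(X)$. Otherwise $n_{j+1}/n_j$ is odd. Since $2m_j\mid n_{j+1}$ and
$m_j\mid n_j$, it follows that $2m_j\mid n_j$. The number $J$ of odd terms among
$n_1,\dots,n_r$ is then admissible for $X$ and less than $j$. Hence
$R_J(X)\ge\frac12\sum_{i\ge j}n_i\ge R_j(H)$.
\end{proof}

Before treating two forms we need some numerical comparisons. Let $r\ge3$, and
put
\[
E=2B-N,\qquad \Delta=\sum_{i=1}^{s-1}(n_{r-i}-n_i),\qquad
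\delta_0=2,\qquad \delta_j=n_j\ \ (j\ge1).
\]
Lemma~\ref{lem:known}(b) gives $B\ge n_{r-1}+n_r$ and
\begin{equation}\label{eq:E}
E=\begin{cases}
n_r+\Delta,&\text{if $r$ is odd or $p=2$},\\
(n_r-n_s)+2n_s/p+\Delta,&\text{if $r$ is even}.
\end{cases}
\end{equation}
The terms of $\Delta$ are nonnegative multiples of $n_1$, and the first of them
is $n_{r-1}-n_1$. Thus $\Delta=0$ if and only if $n_1=\cdots=n_{r-1}$. Moreover,
\begin{equation}\label{eq:jump}
\Delta\ge n_j\qquad\text{whenever }1\le j\le r-2\text{ and }n_j<n_{j+1}.
\end{equation}

We say that $X$ has \emph{type} (a) if $n_1=\cdots=n_{r-1}$ are even. It has
\emph{type} (b) if $r$ is even, $n_1$ is odd, and $n_2=\cdots=n_{r-1}$ are even
and less than $pn_1$. Define
\[
F(X)=\max\{B(X),\ n_r+R(X')\}.
\]

\begin{lemma}\label{lem:F}
Let $r\ge3$. Then $F(X)=B+1$ in type {\rm(a)}, and
$F(X)=n_1+n_{s+1}+\cdots+n_r>B$ in type {\rm(b)}. In all other cases $F(X)=B$.
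Moreover, $F(H)\le B(X)$ for every proper subgroup $H$ of $X$ of rank at least
$3$.
\end{lemma}

\begin{proof}
Let $j$ be admissible for $X'$, and put $R_j'=n_j+\frac12\sum_{j<i<r}n_i$. If
$j=r-1$, then $n_r+R_j'\le B$. Otherwise $R_j'$ is half the sum of the
nondecreasing sequence $2n_j,n_{j+1},\dots,n_{r-1}$. If this sequence has at most
$2s-2$ terms, then pairing them from the top gives
\begin{equation}\label{eq:pair}
R_j'\le n_{r-s+1}+\cdots+n_{r-1}\le B-n_r .
\end{equation}

Two possibilities remain. If $j=0$, then $p=2$ and $2(n_r+R_0')=N+n_r+2$. By
\eqref{eq:E}, the number $n_r+R_0'$ exceeds $B$ exactly when $\Delta=0$, and then
it equals $B+1$. If $j=1$ and $r$ is even, then
\[
B-n_r-R_1'=\frac{n_s}{p}-n_1+\frac12\sum_{i=2}^{s}(n_{r+1-i}-n_i).
\]
This is positive if $n_2<n_{r-1}$, because the term $i=2$ then contributes at
least $n_2/2\ge n_1$. If $n_2=n_{r-1}$, it is negative exactly when $n_2<pn_1$.
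As $2n_1\mid n_2$, that is type (b). The values of $F(X)$ follow.

For the last assertion, Lemma~\ref{lem:known}(a) allows us to assume that $H$ has
type (a) or (b) and has prime index $q$ in $X$. Let $m_1\mid\cdots\mid m_t$ be
its invariant factors, and put $m=m_{t-1}$. Then $F(H)\le B(H)+m/2$. The list of
$X$ arises from $1,m_1,\dots,m_t$ by multiplying one term by $q$. Unless this
term is the last one, it is smaller than its successor. This leaves three
possibilities.
\begin{itemize}
\item The term is $m_{t-1}$ or $m_t$. Then $B(X)\ge B(H)+m$.
\item The term is the leading $1$, so $q\mid m$. If $t$ is odd, then $H$ has type
(a) and $B(X)=B(H)+m/q\ge F(H)$. If $t$ is even, then
$B(X)=m_t+tm/2\ge B(H)+m/2$.
\item The term is $m_1$ and $H$ has type (b). Then $qm_1\mid m$, and
$B(X)\ge m/q+(t/2-1)m+m_t\ge F(H)$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:num}
Let $r\ge3$, and let $j\in[0,r-2]$ satisfy $n_j<n_{j+1}$. For a proper divisor
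$c$ of $n_r$ put
\[
Q=\sum_{i=1}^r\fl{n_i/2}+\ce{n_j/2}+\ce{c/2}.
\]
Then $Q\le F(X)$. If $4\mid n_r$, then $Q\le B$.
\end{lemma}

\begin{proof}
We have $2Q\le N+\delta_j+c+1$. Since $Q$ and $B$ are integers, the inequality
\begin{equation}\label{eq:need}
\delta_j+c\le E
\end{equation}
implies $Q\le B$. We shall prove $Q\le B$ with two exceptions. In both of them
$n_r\equiv2\pmod4$ and $Q\le F(X)$.

\smallskip
\noindent\textbf{Case 1}: $r$ is odd or $p=2$. For $j\ge1$, \eqref{eq:need}
follows from \eqref{eq:E} and \eqref{eq:jump}. For $j=0$ it follows from
$2+c\le n_r$, unless $n_r=2$. In that case $X\cong C_2^r$ and $Q=r+2=F(X)$.

\smallskip
\noindent\textbf{Case 2}: $r$ is even, $p>2$ and $n_r>n_s$. Here
$c\le n_r/2\le n_r-n_s$. Also $\delta_0\le2n_s/p$, and $\delta_j\le\Delta$ for
$j\ge1$. So \eqref{eq:need} holds.

\smallskip
\noindent\textbf{Case 3}: $r$ is even, $p>2$ and $n_r=n_s=:n$. Now $j<s$ and
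$E=2n/p+\Delta$, where $\Delta=\sum_{i<s}(n-n_i)$.

Suppose that $j=0$. If $n_1<n$, then $c\le n/2\le\Delta$ and $2\le 2n/p$, which
gives \eqref{eq:need}. If $n_1=n$, then $n$ is odd and $c\le n/p$, so
$Q=s(n-1)+1+\ce{c/2}\le sn+n/p=B$.

If $j\ge2$, then $\Delta\ge2(n-n_j)\ge n\ge n_j+c$.

Finally let $j=1$. Then \eqref{eq:need} follows from $2n_1+c\le n$. This is clear
if $n\ge4n_1$. It also holds if $n=3n_1$, since $n$ is then odd and $c\le n/3$.
If $n=2n_1$, then $X\cong C_{n_1}\oplus C_{2n_1}^{r-1}$ has type (b), and
$Q=rn_1+\ce{c/2}\le(r+1)n_1=F(X)$.
\end{proof}

We can now prove the central estimate.

\begin{proposition}\label{prop:two}
Let $r\ge3$ and $\g\in X^k$, and let $\theta_1,\theta_2$ be prime forms on
$\Lambda(\g)$. Then $\lambda(\theta_1,\theta_2)\le F(X)$. The stronger bound
$\lambda(\theta_1,\theta_2)\le B$ holds in each of the following situations:
\begin{enumerate}[label=\rm(\roman*)]
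\item $\g$ does not generate $X$;
\item $4\mid n_r$ and both forms vanish on $n_r\Z^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $\g$ generates $X$. We keep the notation of
Lemma~\ref{lem:two}.

\smallskip
\noindent\textbf{Case 1}: $c_{i_1}=n_r$ or $c_{i_2}=n_r$. By symmetry, assume
$c_a=n_r$ for $a=i_1$. Then $g_a$ has order $n_r$. The vector $n_re_a-b_a$ is a
combination of $b_1,\dots,b_{a-1}$, so $\theta_1(n_re_a)\ne0$. In particular,
this case does not occur under (ii). If $\theta_2(n_re_a)\ne0$, then
$\lambda(\theta_1,\theta_2)\le n_r$, so assume that $\theta_2(n_re_a)=0$.

An element of maximal order generates a direct summand, so
$X/\langle g_a\rangle\cong X'$. Deleting the $a$-th coordinate maps $\Lambda$
onto the relation lattice of the other $g_i$ in this quotient, and the kernel is
$\Z n_re_a$. Thus $\theta_2$ descends to a prime form $\bar\theta$. A shortest
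vector on which $\bar\theta$ is nonzero has two lifts that satisfy
$|u_a|\le n_r$ and differ by $n_re_a$. On at least one of them $\theta_1$ is
nonzero. Therefore
\[
\lambda(\theta_1,\theta_2)\le n_r+\lambda(\bar\theta).
\]

Let $\bar\theta$ have modulus $q$ and level $j$ with respect to $X'$. If
$\lambda(\bar\theta)\le R(X')$, we are done. Otherwise, by Lemma~\ref{lem:one},
$q$ is odd and $\lambda(\bar\theta)\le\frac12\sum_{j<i<r}n_i$. If $r$ is odd or
$j\ge1$, this sum has at most $2s-2$ terms. Then
$\lambda(\bar\theta)\le B-n_r$ as in \eqref{eq:pair}. If $r=2s$ and $j=0$, then
$q\mid n_1$, so $q\ge p$. Lemma~\ref{lem:one}(c) for $X'$ with $l=s$ now gives
\[
\lambda(\bar\theta)\le\frac{s(q+1)}{2q}\,n_s+\sum_{s<i<r}(n_i-n_s)
=\frac{2-(s-2)(q-1)}{2q}\,n_s+\sum_{s<i<r}n_i\le B-n_r .
\]

\smallskip
\noindent\textbf{Case 2}: both forms have level at least $r-1$. Put $n=n_{r-1}$.
By Lemma~\ref{lem:level}(a), both forms are nonzero on
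$\Lambda\cap n\Z^k=n\Lambda(n\g)$. The group $nX$ is cyclic of order $n_r/n$, so
Lemma~\ref{lem:two} gives $\lambda(\theta_1,\theta_2)\le n(1+n_r/n)\le B$.

\smallskip
\noindent\textbf{Case 3}: neither Case 1 nor Case 2 applies. We may assume that
$\theta_2$ has modulus $q$ and level $j\le r-2$. Put $a=i_2$. We claim that
\begin{equation}\label{eq:claim}
\sum_i\fl{c_i/2}+\ce{c_a/2}\le\sum_{i=1}^r\fl{n_i/2}+\ce{n_j/2}.
\end{equation}
If $c_a\le n_j$, this follows from Lemma~\ref{lem:index}. Let $c_a>n_j$. The
images of $e_1,\dots,e_i$ generate a subgroup of $\Z^k/\ker\theta_2$ of order
$c_1\cdots c_i$ for $i<a$, and of order $qc_1\cdots c_i$ for $i\ge a$. So the
indices of these images are the $c_i$, except that $c_a$ is replaced by $qc_a$.
Lemma~\ref{lem:index} gives
\[
\sum_{i\ne a}\fl{c_i/2}+\fl{qc_a/2}\le\sum_{i\ne j}\fl{n_i/2}+\fl{qn_j/2}.
\]
Subtracting the inequality $\fl{(q-2)c_a/2}\ge\fl{(q-2)n_j/2}$ yields
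\eqref{eq:claim}. By \eqref{eq:two} and \eqref{eq:claim}, the number
$\lambda(\theta_1,\theta_2)$ is at most the number $Q$ of Lemma~\ref{lem:num},
formed with the proper divisor $c=c_{i_1}$ of $n_r$. That lemma gives both
bounds.

\smallskip
It remains to treat a tuple that generates a proper subgroup $H$. If $H$ has rank
at most $2$, then Lemma~\ref{lem:two} gives
$\lambda(\theta_1,\theta_2)\le n_{r-1}+n_r\le B$. Otherwise the part already
proved and Lemma~\ref{lem:F} give
$\lambda(\theta_1,\theta_2)\le F(H)\le B$.
\end{proof}

From now on $G=G(A,z)$ with $n_r>2$, and $X=\Hom(A,\C^\times)$. Let $d$ denote
the value asserted in Theorem~\ref{thm:main}. Then
\[
d\ge\max\{4,\ n_{r-1}+n_r,\ B\},
\]
and $d=F(X)$ if $r\ge3$ and \eqref{star} holds. The dicyclic case needs one more
inequality.

\begin{lemma}\label{lem:dic}
If $z\ne1$, then $\rho(X)+2\le d$.
\end{lemma}

\begin{proof}
Here $n_r$ is even and at least $4$. We use Proposition~\ref{prop:rho}. An
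admissible $j\ge r-1$ has $R_j\le n_r\le d-2$, which settles the case $r=1$. For
$r=2$ we also have $1+N/2\le N-2$, since $N\ge6$.

Let $r\ge3$. As $2R_j\le N+\delta_j$, it suffices to show that $2d-N\ge4$, and
that $2d-N\ge4+\delta_j$ for each admissible $j\le r-2$. By \eqref{eq:E} we have
$E\ge4+\Delta$. Indeed, if $r$ is even and $p>2$, then either $n_r-n_s\ge3$, or
$n_s=n_r\ge2p$. Together with \eqref{eq:jump}, this leaves only $j=0$. In that
case $p=2$, and $E=n_r+\Delta\ge6$ unless $n_r=4$ and $\Delta=0$. In the latter
situation $d=B+1$, so $2d-N=6$.
\end{proof}

We now prove the two halves of the main theorem. The first example below extends
the one given in \cite{DS2} for $A=C_3\oplus C_3$, and the third extends the
dicyclic example of \cite{DS1}.

\begin{proposition}\label{prop:lower}
We have $\bs(G)\ge d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:known}(a), $\bs(G)\ge B$. Three constructions give the
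remaining bounds.

\smallskip
\noindent\textbf{Case 1}: $r=2$. Let $g_1,g_2$ be a basis of $X$ with orders
$n_1,n_2$. Let $v=(v_1,v_2)\in V(g_1,g_2)$ have $x_i=1$ and $y_i=0$, and put
$w=(v_1,\tau v_2)$. On the orbit of $v$, the coordinates $x_1$ and $x_2$ vanish
simultaneously. So $w$ lies in another orbit. Invariants that involve only one
summand agree at $v$ and $w$. An $A$-invariant monomial that involves both
summands and has degree less than $n_1+n_2$ is divisible by some $x_iy_i$, so it
vanishes on both orbits. Hence $\bs(G)\ge n_1+n_2$.

\smallskip
\noindent\textbf{Case 2}: \eqref{star} holds. A cyclic subgroup of order $n_r$ is
a direct factor of $A$. Hence $X=\langle g_0\rangle\oplus X'$, where $g_0$ has
order $n_r$ and all characters in $X'$ are trivial on $z$. By
Lemma~\ref{lem:example} there are a tuple $\g=(g_1,\dots,g_k)$ in $X'$ and a form
$\theta$ modulo $2$ with $\lambda(\theta)=R(X')$. Choose $\xi$ with
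$\xi^{2u}=(-1)^{\theta(u)}$ on $\Lambda(\g)$. Let $v_0\in V(g_0)$ have $x_0=1$
and $y_0=0$, and let $v'\in V(\g)$ have $x_i=\xi_i$ and $y_i=\xi_i^{-1}$. Put
$v=(v_0,v')$ and $w=(v_0,\tau v')$.

The invariant $M+M^\tau$ agrees at $v$ and $w$ if $M$ contains both or neither of
$x_0,y_0$. In the remaining case we may assume that $M=x_0^ex^\alpha y^\gamma$,
where $e$ is a positive multiple of $n_r$ and $u=\alpha-\gamma\in\Lambda(\g)$.
The two values are then $\xi^u$ and $\xi^{-u}$, and they differ exactly when
$\theta(u)\ne0$. So the least degree that separates $v$ from $w$ is
$n_r+R(X')$. This gives the bound $n_1+1$ for $r=1$, and the bound $F(X)$ for
$r\ge3$.

\smallskip
\noindent\textbf{Case 3}: $z\ne1$, and $j\le1$ is admissible. We show that
$\bs(G)\ge R_j+2$. For $r=j=1$ this is $n_1+2$. For type (a) with $n_r=4$ and
$j=0$, it is $3+N/2=B+1$.

Take $\g$, $h$, $L$ and $\theta$ from Lemma~\ref{lem:example}. Since $h$ is a
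relation, $\prod_i\varepsilon_i^{h_i}=1$. So we can choose square roots $\eta_i$
of the numbers $\varepsilon_i^{h_i}$ with $\prod_i\eta_i=-1$. Choose $\xi_i$ with
$\xi_i^{2h_i}=\eta_i$, and choose $t$ with $t^u=(-1)^{\theta(u)}$ on $\Lambda$.
Let $v$ have the coordinates $(x_i,y_i)=(\xi_i,\xi_i^{-1})$, and let $w$ have the
coordinates $(t_i\xi_i,(t_i\xi_i)^{-1})$. For $M=x^\alpha y^\gamma$ with
$u=\alpha-\gamma\in\Lambda$ we get
\[
(M+M^\tau)(v)=\xi^{-u}(\xi^{2u}+\varepsilon^\gamma),\qquad
(M+M^\tau)(w)=(-1)^{\theta(u)}(M+M^\tau)(v).
\]
Suppose that $\theta(u)\ne0$ and $\deg M\le R_j+1$. Then $u_i=\pm h_i$ for all
$i$, and $M=M_u$. Therefore
$\xi^{2u}=-\prod_{u_i<0}\eta_i^{-2}=-\varepsilon^\gamma$, and both values vanish.
Thus no invariant of degree at most $R_j+1$ separates $v$ from $w$. On the other
hand, some $\varepsilon_i$ equals $-1$, because $\g$ generates $X$. For
$M=x^hx_iy_i$ the two values are $-2\xi^{-h}$ and $2\xi^{-h}$, so the orbits are
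distinct.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\bs(G)\le d$.
\end{proposition}

\begin{proof}
Suppose that all $G$-invariants of degree at most $d$ agree at $v,w\in V(\g)$. We
show that $Gv=Gw$.

The invariants $(x_iy_i)^2$ and $x_i^{n_r}+y_i^{n_r}$ show that the pair
$(x_i,y_i)$ has the same number of nonzero entries at $v$ as at $w$. Discard the
summands for which this number is $0$. Call $i$ \emph{single} if it is $1$, and
\emph{double} if it is $2$. The substitution
$(g_i,x_i,y_i)\mapsto(-g_i,y_i,\varepsilon_ix_i)$ preserves the form of the
action, so we may assume that $x_i(v)\ne0$ for all single $i$. Let $T$ be the set
of double indices, and put $\Lambda_T=\Lambda\cap\Z^T$.

Call $w$ \emph{aligned} if $x_i(w)\ne0$ for all single $i$, and $x_iy_i$ agrees
at $v$ and $w$ for all double $i$. For aligned $w$ put $t_i=x_i(w)/x_i(v)$, and
define $\chi(u)=t^u$ for $u\in\Lambda$.

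\emph{It suffices to show, after possibly replacing $w$ by $\tau w$, that $w$ is
aligned and $\chi$ is trivial on $\Lambda_T$.} To see this, let
$M=x^\alpha y^\gamma$ be $A$-invariant of degree at most $d$. If $M$ involves
only double indices, then $M(w)=\chi(\alpha-\gamma)M(v)=M(v)$. If it involves a
single index, then one of $M$ and $M^\tau$ vanishes at both points. As
$M+M^\tau$ agrees at the two points, we again get $M(w)=M(v)$. Since
$d\ge\bs(A)$, it follows that $Av=Aw$.

\smallskip
\noindent\textbf{Case 1}: some double index $a$ has $\varepsilon_a=-1$. Then
$z\ne1$, and $d-2\ge\rho(X)\ge n_r$ by Lemma~\ref{lem:dic}. The function
$f=x_ay_a$ satisfies $f^\tau=-f$ and $f(w)=\pm f(v)\ne0$. Replacing $w$ by
$\tau w$ if necessary, assume that $f(w)=f(v)$. Let $M$ be an $A$-invariant
monomial of degree at most $d-2$. Then both $M+M^\tau$ and $f\cdot(M-M^\tau)$ are
$G$-invariant, so $M(v)=M(w)$. Taking $M=x_i^{n_r}$ and $M=x_iy_i$ shows that $w$
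is aligned. Taking $M=M_u$ shows that $\chi(u)=1$ for all $u\in\Lambda_T$ with
$|u|\le\rho(X)$. These vectors generate $\Lambda_T$.

\smallskip
In the remaining cases, $x_iy_i$ is invariant for every $i\in T$. Rescaling the
summands, we may assume that it equals $1$ at both points.

\smallskip
\noindent\textbf{Case 2}: all indices are double and have $\varepsilon_i=1$.
Consider the characters $\varphi(u)=x^u(v)$ and $\psi(u)=x^u(w)$ of $\Lambda$.
For $|u|\le d$, the invariant $M_u+M_u^\tau$ gives
\[
\varphi(u)+\varphi(u)^{-1}=\psi(u)+\psi(u)^{-1}.
\]
So every relation of length at most $d$ lies in $\ker(\psi/\varphi)$ or in
$\ker(\psi\varphi)$. These two subgroups cannot both be proper. For $r\le2$ this
follows from Lemma~\ref{lem:two}. For $r\ge3$ it follows from
Proposition~\ref{prop:two}: either \eqref{star} holds and $d=F(X)$, or $z\ne1$
and $\g$ does not generate $X$. Hence $\psi=\varphi$ or $\psi=\varphi^{-1}$.
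Passing from $w$ to $\tau w$ inverts $\psi$, so we may assume that
$\chi=\psi/\varphi$ is trivial.

\smallskip
\noindent\textbf{Case 3}: there is a single index, and $\varepsilon_i=1$ for all
$i\in T$. Suppose that $i$ and $i'$ are single, with $x_i(w)\ne0=x_{i'}(w)$.
Lemma~\ref{lem:two} gives a relation $u$ supported on $\{i,i'\}$ with
$u_iu_{i'}\ne0$ and $|u|\le n_{r-1}+n_r\le d$. If $u_iu_{i'}>0$, then
$M_u+M_u^\tau$ vanishes at $w$ but not at $v$. If $u_iu_{i'}<0$, it vanishes at
$v$ but not at $w$. Both are impossible. So one of $w$ and $\tau w$ is aligned,
and we may assume that $w$ is.

Assume for a contradiction that $\chi$ is nontrivial on $\Lambda_T$. Fix a single
index and label it $0$. Let $\Lambda^*$ be the relation lattice of
$\g^*=(g_i)_{i\in T\cup\{0\}}$. If $u\in\Lambda^*$ has $u_0>0$, then $M_u$ is
nonzero at both points, while $M_u^\tau$ vanishes at both. If also $|u|\le d$, it
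follows that $\chi(u)=1$. Using $-u$ when $u_0<0$, we conclude:
\begin{equation}\label{eq:cover}
\text{every $u\in\Lambda^*$ with $|u|\le d$ satisfies $u_0=0$ or $\chi(u)=1$.}
\end{equation}
Each of these two conditions defines a proper subgroup of $\Lambda^*$. This
contradicts Lemma~\ref{lem:two} if $r\le2$. For $r\ge3$ it contradicts
Proposition~\ref{prop:two} if \eqref{star} holds or if $\g^*$ does not generate
$X$.

So let $r\ge3$, let $\g^*$ generate $X$, and let \eqref{star} fail. Then
$4\mid n_r$. Indeed, otherwise $n_r\equiv2\pmod 4$, and every involution of $A$
lies in a cyclic subgroup of order $n_r$. We construct two forms as in
Proposition~\ref{prop:two}(ii).

Put $H=\langle g_i\mid i\in T\rangle$. The group $X/H$ is generated by $g_0$; let
$c$ be its order. The annihilator of $H$ in $A$ is cyclic of order $c$ and
contains $z$. Hence $c$ is a proper divisor of $n_r$. The coordinate $u_0$ maps
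$\Lambda^*$ onto $c\Z$. For a prime $q$ dividing $n_r/c$, the formula
$\theta_1(u)=u_0/c\bmod q$ therefore defines a prime form that vanishes on all
$n_re_i$.

Next, $\chi(n_re_i)=1$ for all $i\in T\cup\{0\}$. Otherwise both conditions in
\eqref{eq:cover} would define proper subgroups of the lattice of relations
supported on $\{0,i\}$, contrary to Lemma~\ref{lem:two}. Choose a prime form
$\theta_2$ on $\Lambda^*$ whose kernel contains $\Lambda^*\cap\ker\chi$. It also
vanishes on all $n_re_i$. Proposition~\ref{prop:two}(ii) now gives
$\lambda(\theta_1,\theta_2)\le B\le d$, which contradicts \eqref{eq:cover}.
\end{proof}

Propositions~\ref{prop:lower} and \ref{prop:upper} together prove
Theorem~\ref{thm:main}. We finish with the two remaining results.

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
We use \eqref{eq:CD} and the classical inequality
$\mathsf D(A)\ge\mathsf D^*(A)$, which is an equality for $r\le2$ \cite{Olson}.
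For $r\le2$ the assertion is then immediate from Theorem~\ref{thm:main}.

Let $r\ge3$. If $A$ has neither type (a) nor type (b), then $n_{r-1}\ne2$ and
$\bs(G)=\bs(A)\le\mathsf D(A)<\beta(G)$. In type (b) we have $n_{r-1}=n_2\ge6$,
and
\[
\bs(G)=n_1+(r-2)\frac{n_2}{2}+n_r<n_1+(r-2)(n_2-1)+n_r=\mathsf D^*(A)+1 .
\]
In type (a) we have
\[
\bs(G)=1+(r-1)\frac{n_1}{2}+n_r\le1+(r-1)(n_1-1)+n_r=\mathsf D^*(A)+1,
\]
with equality exactly when $n_1=2$. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Here $A$ is any non-trivial finite abelian group, with character group $X$. We
first show that $\bs^{\R}(A)=\rho(X)$. Closely related lattice criteria appear in
\cite{BS,Dom25}.

Every real representation of $A$ is a direct summand of a space $\C^k$, viewed as
a real space, on which $A$ acts diagonally through some $\g\in X^k$. Let
$\zeta_1,\dots,\zeta_k$ be the complex coordinates. The real invariants are
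spanned by the real and imaginary parts of the monomials
$\zeta^\alpha\bar\zeta^\gamma$ with $\alpha-\gamma\in\Lambda(\g)$.

Suppose that the invariants of degree at most $\rho(X)$ agree at $v$ and $w$.
Since $\rho(X)\ge n_r\ge2$, we have $|v_i|=|w_i|$ for all $i$. Discard the zero
coordinates and put $t_i=w_i/v_i$. Then $t^u=1$ for all relations of length at
most $\rho(X)$, and hence for all relations. So $g_i\mapsto t_i$ defines a
character of a subgroup of $X$. It extends to $X$, and the extension is
evaluation at some $a\in A$. Thus $w=av$.

Conversely, let $\theta$ be a prime form modulo $q$. Choose $t$ with $|t_i|=1$
and $t^u=\exp(2\pi\sqrt{-1}\,\theta(u)/q)$ on $\Lambda$. The least degree that
separates $t$ from $(1,\dots,1)$ is then $\lambda(\theta)$. Therefore
$\bs^{\R}(A)=\rho(X)$, and Proposition~\ref{prop:rho} gives the two inequalities.

If exactly $j\le2$ of the invariant factors are odd, then $j$ is admissible and
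$R_j\ge N/2$. If $n_r\ge n_1+\cdots+n_{r-1}$, then $R_r\ge N/2$. In both cases
the two bounds coincide.
\end{proof}

For $A=C_3^3$, a basis together with the negative of its sum has the relation
lattice $\{u\in\Z^4\mid u_1\equiv u_2\equiv u_3\equiv u_4\pmod3\}$. The form
$u\mapsto u_1\bmod3$ has $\lambda=4$, while Theorem~\ref{thm:real} gives
$\bs^{\R}(A)\le9/2$. This yields the value $\bs^{\R}(C_3^3)=4$ stated in the
introduction.

\end{document}
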